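\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Min-Max Bounds for Ginzburg-Landau Functionals]{An Elementary Proof of the Min-Max Energy Bounds for Ginzburg-Landau Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stern's theorem that every compact Riemannian manifold $M^n$ carries solutions of the Ginzburg-Landau equation with energy comparable to $|\log\epsilon|$. The lower bound follows from Brouwer's theorem, applied to an explicit average that cannot vanish on maps of low energy. It uses neither the equation nor the theory of vortices. We also give a short proof that, when $H^1_{dR}(M)=0$, the energy concentrates on a nonzero stationary, rectifiable $(n-2)$-varifold.
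\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a closed Riemannian manifold with $n\geq 2$, and $D\subset\mathbb{C}=\mathbb{R}^2$ is the closed unit disk. For $\epsilon\in(0,1)$, the Ginzburg-Landau energy of a map $u:M\to D$ is
\begin{equation}\label{energy}
E_\epsilon(u):=\int_M e_\epsilon(u),\qquad e_\epsilon(u):=\frac12|du|^2+\frac{W(u)}{\epsilon^2},
\end{equation}
where $W(z)=\frac14(1-|z|^2)^2$. The associated Euler-Lagrange equation is
\begin{equation}\label{gl}
\Delta u+\epsilon^{-2}(1-|u|^2)u=0.
\end{equation}

The order $|\log\epsilon|$ is the energy of a vortex. On planar domains, the vortices created by Dirichlet data were described by Bethuel, Brezis, and H\'elein \cite{BBH}. In higher dimensions the energy gathers along minimal varieties of codimension two. This was proved by Lin and Rivi\`ere \cite{LR} for minimizers, and by Bethuel, Brezis, and Orlandi \cite{BBO} for general solutions. A closed manifold has no boundary data to create vortices. Stern \cite{S1}, guided by Guaraco's work on the Allen-Cahn equation \cite{Gu}, obtained them from a two-parameter min-max construction instead. Our purpose is to give an elementary proof of his main result:

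\begin{thm}\label{mainthm}
There are positive constants $c(M)$ and $C(M)$ such that, for every $\epsilon\in(0,\frac12)$, equation $(\ref{gl})$ has a smooth solution $u_\epsilon:M\to D$ with
\begin{equation}\label{bounds}
c|\log\epsilon|\leq E_\epsilon(u_\epsilon)\leq C|\log\epsilon|.
\end{equation}
In particular, $u_\epsilon$ is nonconstant when $\epsilon$ is small.
\end{thm}

The difficulty lies in the lower bound. In \cite{S1} it is reduced to the round sphere, and then deduced from the $\eta$-ellipticity theorem of \cite{BBO}. The sequel \cite{S2} obtains related logarithmic barriers from $L^p$ Hodge theory and the Jacobian estimate of Jerrard and Soner \cite{JS}, which rests on the vortex ball construction.

We need none of these tools. On a coordinate cube $Q$ we write down a continuous function $\Psi:H^1(Q,\mathbb{C})\to\mathbb{C}$, which removes the oscillation of the phase of $u$ and then takes the average. It is the identity on constants, so it vanishes somewhere on each min-max family. A smoothing argument shows that $\Psi(u)\neq0$ when $E_\epsilon(u)<c|\log\epsilon|$. The logarithm arises simply as $\int_{\epsilon^2}^{\epsilon}dt/t$, when we choose how much to smooth.

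The proof of Theorem \ref{mainthm} is complete at the end of Section \ref{upper}. In Section \ref{conc} we also reprove the second theorem of \cite{S1}, for arbitrary solutions:

\begin{thm}\label{thm2}
Suppose that $H^1_{dR}(M)=0$. Let $u_k:M\to D$ solve $(\ref{gl})$ and satisfy $(\ref{bounds})$, with $\epsilon=\epsilon_k\to0$. Then, along a subsequence,
$$\frac{e_{\epsilon_k}(u_k)}{|\log\epsilon_k|}\,dv_g\to\|V\|$$
weakly as measures, where $V$ is a nonzero stationary, rectifiable $(n-2)$-varifold in $M$.
\end{thm}

Here the proof in \cite{S1} combines $\eta$-ellipticity, the potential energy estimates of \cite{BOS2}, and $L^p$ estimates for the Hodge Laplacian. We replace all three by the smoothing argument and one compactness lemma, which we use twice.

\begin{remark}
Besides basic Sobolev and elliptic theory, our proof of Theorem \ref{mainthm} uses the minimax principle, Brouwer's theorem, and a triangulation of $M$. It applies without change when $M$ has a smooth boundary, and then produces solutions with Neumann conditions. For Theorem \ref{thm2} we also quote the div-curl lemma and Allard's rectifiability theorem. We do not obtain sharp constants.
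\end{remark}

Several ingredients come from earlier work. The min-max class, the restriction to a coordinate patch, and the test families of Section \ref{upper} are Stern's \cite{S1}. Topological invariants on sublevel sets of $E_\epsilon$ were used by Almeida \cite{Alm} and in \cite{S2}. Lemma \ref{smoothing} is a version of the Jacobian estimate of \cite{JS} and of the approximation theorem of Bethuel, Orlandi, and Smets \cite{BOS1}. Its proof adapts a device from the degree estimates of \cite{BBM} and \cite{BBN}: average a map, and measure the set where the average is small. The operator $K$ in Section \ref{lower} is the averaged Poincar\'e homotopy of Iwaniec and Lutoborski \cite{IL}. In Section \ref{conc}, the choice of a good scale, the form $\gamma$, and the use of monotonicity to bound a Newtonian potential follow \cite{LR} and \cite{BBO}. The limiting harmonic form appears in \cite{Ch}, and the final tangent measure argument is due to Ambrosio and Soner \cite{AS}.

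\section{The Min-Max Construction}\label{minmax}

We write $a\times b:=a^1b^2-a^2b^1$ for $a,b\in\mathbb{C}$, and $ju:=u\times du$. The letters $c$ and $C$ denote positive constants independent of $\epsilon$.

Fix a smooth nondecreasing function $m:[0,\infty)\to(0,\infty)$, constant near $0$, such that $m(r)\geq r$ with equality for $r\geq\frac12$. Set $\Pi(z):=z/m(|z|)$. Then $\Pi:\mathbb{C}\to D$ is smooth, $\Pi(z)=z/|z|$ for $|z|\geq\frac12$, and
\begin{equation}\label{pi}
|d\Pi(z)|\leq\frac{C}{1+|z|},\qquad |\Pi(z)-z|\leq C\big|1-|z|\big|.
\end{equation}

Extend $W$ outside $D$ by $W(z):=(|z|-1)^2$. Then $\nabla W$ is Lipschitz, so $E_\epsilon$ is a $C^1$ functional on $H^1(M,\mathbb{C})$. Moreover,
\begin{equation}\label{coercive}
W(z)\geq\tfrac14(1-|z|)^2\quad\text{for all }z\in\mathbb{C}.
\end{equation}
As in \cite{S1}, let $\Gamma$ be the set of continuous maps $F:D\to H^1(M,\mathbb{C})$ such that $F(y)$ is the constant map $y$ whenever $|y|=1$, and put
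$$c_\epsilon(M):=\inf_{F\in\Gamma}\max_{y\in D}E_\epsilon(F(y)).$$
(A different extension of $W$ is used in \cite{S1}. The value $c_\epsilon(M)$ is the same, since composing with the nearest-point retraction onto $D$ increases neither energy.)

\begin{prop}\label{existence}
If $c_\epsilon(M)>0$, then $(\ref{gl})$ has a smooth solution $u:M\to D$ with $E_\epsilon(u)=c_\epsilon(M)$.
\end{prop}

\begin{proof}
The minimax principle \cite[Theorems 2.8 and 2.9]{Wi} says that if the min-max value of a $C^1$ functional exceeds its maximum on the fixed boundary of the families, then there is a Palais-Smale sequence at that value. Here the boundary maps have zero energy. So there are $u_k$ with $E_\epsilon(u_k)\to c_\epsilon(M)$ and $E_\epsilon'(u_k)\to0$.

By (\ref{coercive}) this sequence is bounded in $H^1$, and a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. Testing $E_\epsilon'(u_k)$ against $u_k-u$ shows that the convergence is strong in $H^1$. Hence $u$ is critical and has energy $c_\epsilon(M)$.

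The map $\zeta:=(1-|u|^{-1})_+u$ satisfies $\langle du,d\zeta\rangle\geq0$ and $\nabla W(u)\cdot\zeta=2(|u|-1)_+^2$. Since $E_\epsilon'(u)\zeta=0$, we get $|u|\leq1$. Thus $u$ is a bounded weak solution of (\ref{gl}), and is smooth.
\end{proof}

\section{Lower Bounds on the Min-Max Energies}\label{lower}

We work on the Euclidean cube $Q=(0,1)^n$, with constants depending only on $n$, and write $\|\cdot\|_p$ for the norm of $L^p(Q)$. Given $\epsilon\in(0,1)$ and $u\in H^1(Q,\mathbb{C})$, set
$$\lambda:=\frac{1}{|\log\epsilon|}\int_Qe_\epsilon(u).$$
The first step is to approximate $u$ by a map that is circle-valued outside a set on which it has little energy.

\begin{lem}\label{smoothing}
There are a smooth map $w:\overline Q\to D$ and a closed set $\Sigma\subset\overline Q$ such that $|w|=1$ outside $\Sigma$, and
\begin{gather}
\int_\Sigma(1+|dw|^2)\leq C\lambda,\label{core}\\
\|u-w\|_2\,(1+\|du\|_2+\|dw\|_2)\leq C(\lambda+\sqrt\lambda).\label{close}
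\end{gather}
\end{lem}

\begin{proof}
Let $v:=\Pi\circ u$, and let $v_t$ be its Neumann heat flow. That is, extend $v$ to $\mathbb{R}^n$ by even reflections and convolve with the Gaussian heat kernel. Since $|v|\leq1$, we have $|dv_t|\leq Ct^{-1/2}$.

In the cosine expansion of $v$, the flow multiplies a term of eigenvalue $\sigma$ by $e^{-\sigma t}$. Since
$$\int_0^\infty(1-e^{-\sigma t})^2\frac{dt}{t^2}\leq\int_0^\infty\min\{1,\sigma t\}^2\frac{dt}{t^2}=2\sigma,$$
Parseval's identity gives
$$\int_0^\infty\|v_t-v\|_2^2\,\frac{dt}{t^2}\leq2\|dv\|_2^2\leq C\|du\|_2^2.$$
It also gives $\|dv_t\|_2\leq\|dv\|_2\leq C\|du\|_2$.

Put $f_t:=|v_t-u|+\big|1-|u|\big|$. By (\ref{pi}) and (\ref{coercive}), we have $f_t^2\leq C|v_t-v|^2+CW(u)$. Therefore
$$\int_{\epsilon^2}^{\epsilon}\frac{\|f_t\|_2^2}{t}\,\frac{dt}{t}\leq C\|du\|_2^2+\frac{C}{\epsilon^2}\int_QW(u)\leq C\lambda|\log\epsilon|.$$
As $\int_{\epsilon^2}^\epsilon dt/t=|\log\epsilon|$, we can fix $t\in[\epsilon^2,\epsilon]$ with
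$$\|f_t\|_2^2\leq C\lambda t.$$

Take $w:=\Pi\circ v_t$ and $\Sigma:=\{|v_t|\leq\frac12\}$. On $\Sigma$ we have $f_t\geq1-|v_t|\geq\frac12$, so $|\Sigma|\leq C\lambda t$. Since $1+|dw|^2\leq C/t$, this proves (\ref{core}). Next,
$$|w-u|\leq|\Pi(v_t)-\Pi(u)|+|\Pi(u)-u|\leq Cf_t,$$
so $\|u-w\|_2\leq C\sqrt{\lambda\epsilon}$. Also $\|du\|_2+\|dw\|_2\leq C\sqrt{\lambda|\log\epsilon|}$. As $\epsilon|\log\epsilon|\leq1$, we obtain (\ref{close}).
\end{proof}

Estimate (\ref{close}) will be used together with the identity
\begin{equation}\label{jdiff}
ju-jw=(u-w)\times d(u+w)+d\big(w\times(u-w)\big),
\end{equation}
which is checked by expanding the right-hand side.

Next we define a substitute for the phase of $u$. For a $p$-form $\alpha$ on $Q$, with $p\geq1$, let
$$K\alpha(x):=\int_Q\int_0^1\tau^{p-1}\,\iota_{x-a}\,\alpha\big((1-\tau)a+\tau x\big)\,d\tau\,da.$$
This is the homotopy operator of the Poincar\'e lemma, averaged over the base point $a$. So, for smooth forms $\alpha$ and smooth functions $\phi$ on $\overline Q$,
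\begin{equation}\label{homotopy}
\alpha=dK\alpha+Kd\alpha,\qquad Kd\phi=\phi-\int_Q\phi.
\end{equation}
For fixed $\tau$, the integral of $|\alpha|((1-\tau)a+\tau x)$ over $(a,x)\in Q\times Q$ is at most $2^n\|\alpha\|_1$. To see this, integrate first in $x$ if $\tau\geq\frac12$, and first in $a$ otherwise. Hence
\begin{equation}\label{kbound}
\|K\alpha\|_1\leq C\|\alpha\|_1.
\end{equation}
By density, the second identity in (\ref{homotopy}) holds for all $\phi\in W^{1,1}(Q)$. Together with (\ref{kbound}) it gives the Poincar\'e inequality $\|\phi-\int_Q\phi\|_1\leq C\|d\phi\|_1$.

Now define
\begin{equation}\label{psi}
\Psi(u):=\int_Qu\,e^{-iK(ju)}.
\end{equation}
For instance, if $u=e^{i\phi}$ with $\phi$ smooth, then $\Psi(u)=\exp(i\int_Q\phi)$. Clearly $\Psi(y)=y$ for a constant map $y$. The function $\Psi$ is continuous on $H^1(Q,\mathbb{C})$, because $u\mapsto K(ju)$ is continuous from $H^1$ to $L^1$, and $\phi\mapsto e^{-i\phi}$ is continuous from real $L^1$ to $L^2$.

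\begin{lem}\label{psilem}
Every $u\in H^1(Q,\mathbb{C})$ satisfies $|\Psi(u)|\geq1-C(\lambda+\sqrt\lambda)$.
\end{lem}

\begin{proof}
Let $w$ and $\Sigma$ be given by Lemma \ref{smoothing}. Using $|w|\leq1$, and then (\ref{jdiff})--(\ref{kbound}) and (\ref{close}), we find
\begin{align*}
|\Psi(u)-\Psi(w)|&\leq\|u-w\|_1+\|K(ju-jw)\|_1\\
&\leq3\|u-w\|_1+C\|u-w\|_2\|d(u+w)\|_2\leq C(\lambda+\sqrt\lambda).
\end{align*}

It remains to estimate $\Psi(w)$, which is the average of $\tilde w:=we^{-iK(jw)}$. By (\ref{homotopy}),
$$|d\tilde w|\leq|dw-iw\,jw|+|K(djw)|.$$
Outside $\Sigma$ we can write $w=e^{i\phi}$ locally, so both $dw-iw\,jw$ and $djw$ vanish there. On $\Sigma$ they are bounded by $2|dw|$ and $C|dw|^2$, respectively. Thus (\ref{kbound}) and (\ref{core}) give $\|d\tilde w\|_1\leq C\lambda$. By the Poincar\'e inequality,
$$|\Psi(w)|\geq\|\tilde w\|_1-\|\tilde w-\Psi(w)\|_1\geq1-|\Sigma|-C\lambda\geq1-C'\lambda.$$
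The two estimates together prove the lemma.
\end{proof}

\begin{prop}\label{lowerprop}
For all $\epsilon\in(0,1)$, we have $c_\epsilon(M)\geq c|\log\epsilon|$.
\end{prop}

\begin{proof}
Identify $\overline Q$ with a closed coordinate cube in $M$, on which $g$ is comparable to the Euclidean metric. For $F\in\Gamma$, the map $y\mapsto\Psi(F(y)|_Q)$ is continuous on $D$ and is the identity on $\partial D$. By Brouwer's theorem it vanishes at some $y\in D$. For $u=F(y)|_Q$, Lemma \ref{psilem} then forces $\lambda\geq c(n)>0$. Hence $E_\epsilon(F(y))\geq c(M)|\log\epsilon|$.
\end{proof}

\section{Upper Bounds on the Min-Max Energies}\label{upper}

\begin{prop}\label{upperprop}
For all $\epsilon\in(0,\frac12)$, we have $c_\epsilon(M)\leq C|\log\epsilon|$.
\end{prop}

\begin{proof}
By the triangulation theorem \cite[Chapter IV]{Wh}, $M$ is bi-Lipschitz to a finite simplicial complex. Send the vertices to distinct points of the unit circle and extend affinely over each simplex. This gives a Lipschitz map $f:M\to D$. No three points of a circle are collinear, so on each $n$-simplex this affine map has rank two. By Fubini's theorem,
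\begin{equation}\label{push}
\int_M\phi\circ f\leq C\int_D\phi\quad\text{for every Borel function }\phi\geq0.
\end{equation}

For $|y|<1$, put $b:=y/(1-|y|)$ and $F(y):=\Pi\big((f+b)/\epsilon\big)$. When $|y|$ is close to $1$,
$$F(y)=\frac{(1-|y|)f+y}{|(1-|y|)f+y|},$$
so $F$ extends to an element of $\Gamma$. The term $W(F(y))$ vanishes wherever $|f+b|\geq\epsilon/2$. With (\ref{pi}), this gives $e_\epsilon(F(y))\leq C(\epsilon+|f+b|)^{-2}$. By (\ref{push}),
$$E_\epsilon(F(y))\leq C\int_D\frac{dz}{(\epsilon+|z+b|)^2}\leq C+C\int_0^1\frac{r\,dr}{(\epsilon+r)^2}\leq C|\log\epsilon|,$$
uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Propositions \ref{existence}, \ref{lowerprop}, and \ref{upperprop} give a solution satisfying (\ref{bounds}). A constant solution has energy $0$ or $\mathrm{vol}(M)/4\epsilon^2$, and neither value satisfies (\ref{bounds}) when $\epsilon$ is small.
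\end{proof}

\section{Concentration of Energy when $H^1_{dR}(M)=0$}\label{conc}

We begin with some standard facts about a solution $u:M\to D$ of (\ref{gl}). Since $u\times\Delta u=0$, we have $d^*ju=0$. Since $|u|\leq1$ and $|\Delta u|\leq\epsilon^{-2}$, interior estimates at scale $\epsilon$ give $|du|\leq C/\epsilon$. The stress-energy tensor $T:=e_\epsilon(u)\,\mathrm{Id}-du^*du$ is divergence-free and satisfies
\begin{equation}\label{stress}
|T|\leq Ce_\epsilon(u),\qquad T\leq e_\epsilon(u)\,\mathrm{Id},\qquad\mathrm{tr}\,T=(n-2)e_\epsilon(u)+\frac{2W(u)}{\epsilon^2}.
\end{equation}

Define the vortex set, the vortex measure, and the energy ratio of $u$ by
\begin{gather*}
Z:=\{|u|^2\leq\tfrac12\},\qquad\nu:=\epsilon^{-2}\mathbf{1}_Z\,dv_g,\\
\theta(x,r):=(1+r)\,r^{2-n}\int_{B_r(x)}e_\epsilon(u).
\end{gather*}
On a small ball $B_r(x)$, the field $X=\frac12\nabla\mathrm{dist}(x,\cdot)^2$ has $\nabla X=\mathrm{Id}+O(r^2)$. The divergence theorem applied to $TX$, together with (\ref{stress}), gives
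$$r\int_{\partial B_r(x)}e_\epsilon(u)\geq(n-2-Cr^2)\int_{B_r(x)}e_\epsilon(u)+\int_{B_r(x)}\frac{2W(u)}{\epsilon^2}.$$
As $W(u)\geq\frac1{16}$ on $Z$, we obtain the monotonicity formula
\begin{equation}\label{mono}
\frac{\partial\theta}{\partial r}(x,r)\geq\frac18\,r^{1-n}\nu(B_r(x))\quad\text{for }0<r\leq r_0(M).
\end{equation}

Now let $u_k$ be as in Theorem \ref{thm2}. We write $Z_k,\nu_k,\theta_k,T_k$ for the objects attached to $u_k$, and $L_k:=|\log\epsilon_k|$. After passing to a subsequence,
$$L_k^{-1}e_{\epsilon_k}(u_k)\,dv_g\to\mu,$$
and $\mu\neq0$ by (\ref{bounds}). By (\ref{mono}), $(1+r)r^{2-n}\mu(B_r(x))$ is nondecreasing for $r<r_0$. So
$$\Theta(x):=\lim_{r\to0}r^{2-n}\mu(B_r(x))$$
exists and is finite at every point. The main step is the following.

\begin{prop}\label{density}
We have $\Theta(x)>0$ for every $x\in\mathrm{spt}\,\mu$.
\end{prop}

We first show that, where the vortex measure is small, the energy is controlled by a harmonic form. Let $B$ be the open unit ball of $\mathbb{R}^n$, and let $H^{-1}$ be the dual of $H^1_0(B)$ with the Euclidean Dirichlet norm. We use the div-curl lemma of Murat and Tartar (\cite{Mu}; see \cite[Chapter 5]{Ev}). It states that if vector fields $X_k\rightharpoonup X$ and one-forms $\gamma_k\rightharpoonup\gamma$ converge weakly in $L^2(B)$, and if $\mathrm{div}\,X_k$ and $d\gamma_k$ are precompact in $H^{-1}$, then $\gamma_k(X_k)\to\gamma(X)$ as distributions.

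\begin{lem}\label{compact}
Let $g_k\to g_\infty$ be smoothly converging metrics on $\overline B$. Let $u_k:(B,g_k)\to D$ solve $(\ref{gl})$ with $\epsilon=\epsilon_k\to0$ and $|du_k|\leq C/\epsilon_k$. Suppose that, for some numbers $A_k\in[c,C|\log\epsilon_k|]$,
$$\int_Be_{\epsilon_k}(u_k)\leq CA_k,\qquad\|\nu_k\|_{H^{-1}}^2=o(A_k),\qquad A_k^{-1/2}ju_k\rightharpoonup h\ \text{ in }L^2.$$
Then $h$ is closed and $g_\infty$-coclosed, hence smooth. Moreover, for every $\chi\in C_c^\infty(B)$,
$$\limsup_{k\to\infty}\frac1{A_k}\int_B\chi^2e_{\epsilon_k}(u_k)\leq2\int_B\chi^2|h|^2.$$
\end{lem}

\begin{proof}
We omit the index $k$ and put $s:=1-|u|^2$. By Cauchy-Schwarz,
\begin{equation}\label{small}
\int_Bs|du|\leq C\epsilon A.
\end{equation}
The form $\gamma:=j(\Pi\circ u)=m(|u|)^{-2}ju$ satisfies
$$|ju|^2\leq\langle ju,\gamma\rangle,\qquad|\gamma-ju|\leq Cs|du|,\qquad|d\gamma|\leq C\epsilon^{-2}\mathbf{1}_Z.$$
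The last bound holds because $\Pi\circ u$ is circle-valued outside $Z$.

The forms $A^{-1/2}\gamma$ are bounded in $L^2$. By (\ref{small}), they have the same weak limit $h$ as $A^{-1/2}ju$. Testing against $\zeta\in H^1_0(B)$, and using that $|\zeta|$ has the same Dirichlet norm as $\zeta$, we get $\|d\gamma\|_{H^{-1}}\leq C\|\nu\|_{H^{-1}}=o(A^{1/2})$. Hence $dh=0$, and $d^*ju=0$ gives $d^*h=0$. Applying the div-curl lemma to $A^{-1/2}\gamma$ and the divergence-free fields $A^{-1/2}\sqrt{\det g}\,g^{-1}ju$, we obtain
\begin{equation}\label{phase}
\limsup\frac1A\int\chi^2|ju|^2\leq\lim\frac1A\int\chi^2\langle ju,\gamma\rangle=\int\chi^2|h|^2.
\end{equation}

To control the rest of the energy, set $q:=\frac14|ds|^2+\epsilon^{-2}|u|^2s^2$. We have the identity $|u|^2|du|^2=|ju|^2+\frac14|ds|^2$. Also $s<\frac12<|u|^2$ outside $Z$, while $e_\epsilon(u)\leq C\epsilon^{-2}$ everywhere. It follows that
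\begin{align}
e_\epsilon(u)&\leq|ju|^2+q+C\epsilon^{-2}\mathbf{1}_Z,\label{pt1}\\
s|du|^2&\leq|ju|^2+\tfrac14|ds|^2+C\epsilon^{-2}\mathbf{1}_Z.\label{pt2}
\end{align}
Equation (\ref{gl}) implies $-\frac12\Delta s+\epsilon^{-2}|u|^2s=|du|^2$. Multiply this by $\chi^2s$ and integrate by parts. Use (\ref{pt2}) on the right-hand side, and (\ref{small}) on the term containing $d\chi$. The result is
$$\int\chi^2q\leq\int\chi^2|ju|^2+C\int\chi^2\,d\nu+C_\chi\epsilon A.$$
Since $\int\chi^2\,d\nu\leq C_\chi\|\nu\|_{H^{-1}}=o(A)$, the conclusion follows from (\ref{pt1}) and (\ref{phase}).
\end{proof}

We return to the solutions on $M$. The next lemma takes the place of $\eta$-ellipticity.

\begin{lem}\label{vortex}
If $x_k\in Z_k$ and $x_k\to x$ along a subsequence, then $\Theta(x)>0$.
\end{lem}

\begin{proof}
Suppose that $\Theta(x)=0$, and abbreviate $\theta_k(r):=\theta_k(x_k,r)$. By the gradient bound, $|u_k|^2\leq\frac34$ on $B_{c\epsilon_k}(x_k)$, so $\theta_k(\epsilon_k)\geq c>0$. Put $\delta_k:=\theta_k(\epsilon_k^{1/4})/L_k$. For each small $r$, monotonicity gives
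$$\limsup\delta_k\leq\limsup\theta_k(r)/L_k\leq Cr^{2-n}\mu(B_{2r}(x)).$$
Letting $r\to0$, we see that $\delta_k\to0$.

Divide $[\epsilon_k^{1/2},\epsilon_k^{1/4}]$ into $\lceil\sqrt{\delta_k}L_k\rceil$ intervals of equal logarithmic length. This length tends to infinity, and on one of the intervals $\theta_k$ increases by at most $\sqrt{\delta_k}$. Let $r_k$ be the geometric mean of the endpoints of that interval, and let $A_k:=\theta_k(r_k)$. Then $c\leq A_k\leq CL_k$, and
\begin{equation}\label{flat}
\theta_k(Rr_k)-A_k\to0\quad\text{for every fixed }R>0.
\end{equation}

Now pass to the metrics $g_k:=r_k^{-2}g$, in normal coordinates centered at $x_k$. These converge smoothly to the Euclidean metric on compact sets. The parameter becomes $\tilde\epsilon_k:=\epsilon_k/r_k\leq\epsilon_k^{1/2}$, and both the energy and $\nu_k$ are multiplied by $r_k^{2-n}$. From here on, balls and measures refer to $g_k$ and $\tilde\epsilon_k$. By (\ref{flat}),
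\begin{equation}\label{cone}
\frac1{A_k}\int_{B_R(0)}e_{\tilde\epsilon_k}(u_k)\to R^{n-2}\quad\text{for every }R>0.
\end{equation}
Integrating (\ref{mono}) from $r_k$ to $2r_k$ and using (\ref{flat}), we get $\nu_k(B)\to0$. Integrating it from $0$ to $4r_k$, with center $y\in B$, we get
$$\int_0^4\rho^{1-n}\nu_k(B_\rho(y))\,d\rho\leq C\theta_k(5r_k)\leq CA_k.$$

Let $G$ be the Euclidean Dirichlet Green function of $B$. Comparison with the fundamental solution gives $G(y,z)\leq C\int_{|y-z|}^2\rho^{1-n}d\rho$. By Fubini's theorem,
$$\int_BG(y,z)\,d\nu_k(z)\leq C\int_0^2\rho^{1-n}\nu_k(B_{2\rho}(y))\,d\rho\leq CA_k\quad\text{for all }y\in B.$$
Consequently
$$\|\nu_k\|_{H^{-1}}^2=\int_B\int_BG\,d\nu_k\,d\nu_k\leq CA_k\,\nu_k(B)=o(A_k).$$

So Lemma \ref{compact} applies to a subsequence along which $A_k^{-1/2}ju_k$ converges weakly, and the limit $h$ is smooth. With (\ref{cone}), it gives
$$R^{n-2}\leq2\int_{B_{2R}(0)}|h|^2\leq C_hR^n\quad\text{for }0<R<\tfrac14.$$
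This is false for small $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Pass to a subsequence with $L_k^{-1/2}ju_k\rightharpoonup h$ in $L^2(M)$. Then $d^*h=0$. On any coordinate cube, apply Lemma \ref{smoothing} to $u_k$, noting that $\lambda\leq C$. By (\ref{jdiff}) and (\ref{close}), $ju_k$ is the sum of $jw_k$, an exact form, and a form bounded in $L^1$. By (\ref{core}), $djw_k$ is bounded in $L^1$. So $dju_k$ is bounded in the sense of distributions, and dividing by $L_k^{1/2}$ gives $dh=0$. Thus $h$ is harmonic, and $h=0$ because $H^1_{dR}(M)=0$.

Suppose that $\Theta(x)=0$. By Lemma \ref{vortex}, some coordinate ball about $x$ is disjoint from $Z_k$ for all large $k$. Apply Lemma \ref{compact} on this ball, with $A_k=L_k$, $\nu_k=0$, and $h=0$. It shows that $\mu$ vanishes near $x$, so $x\notin\mathrm{spt}\,\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
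We follow \cite{AS}. By (\ref{stress}), along a subsequence $L_k^{-1}T_k\,dv_g\to S\mu$. Here $S$ is a bounded Borel field of symmetric endomorphisms with $S\leq\mathrm{Id}$ and $\mathrm{tr}\,S\geq n-2$. Since $\mathrm{div}\,T_k=0$,
\begin{equation}\label{stationary}
\int_M\langle S,\nabla X\rangle\,d\mu=0\quad\text{for every smooth vector field }X.
\end{equation}

Let $x\in\mathrm{spt}\,\mu$ be a Lebesgue point of $S$ with respect to $\mu$. Along some sequence $r\to0$, the measures $U\mapsto r^{2-n}\mu(\exp_x(rU))$ converge to a measure $\mu_0$ on $T_xM$. It satisfies $\mu_0(B_R(0))=\Theta(x)R^{n-2}$ for all $R>0$, and $\Theta(x)>0$ by Proposition \ref{density}. In the limit, (\ref{stationary}) becomes
$$\int d\phi\big(S(x)\xi\big)\,d\mu_0=0\quad\text{for all }\phi\in C_c^\infty(T_xM),\ \xi\in T_xM.$$
So $\mu_0$ is invariant under translation along the range of $S(x)$. If this range has dimension $\ell$, then for large $R$ the ball $B_R(0)$ contains at least $cR^\ell$ disjoint translates of $B_1(0)$ along it. This forces $\ell\leq n-2$. The eigenvalues of $S(x)$ are at most $1$ and sum to at least $n-2$. Hence $S(x)$ is the orthogonal projection onto an $(n-2)$-plane.

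Thus $\mu$ and $S$ define an $(n-2)$-varifold $V$ with $\|V\|=\mu\neq0$, and $V$ is stationary by (\ref{stationary}). Allard's theorem (\cite[5.5]{All}, \cite[Theorem 42.4]{Si}) states that a varifold in Euclidean space with locally bounded first variation, and with positive density almost everywhere for its weight measure, is rectifiable. It applies to $V$ after an isometric embedding of $M$. (When $n=2$, the positivity of $\Theta$ says directly that $\mu$ is a sum of atoms.)
\end{proof}

\end{document}
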